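# Pseudo-profiles for Allen–Cahn systems in every dimension, without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuel, Liu and Oliver-Bonafoux constructed periodic, non-one-dimensional transition layers ("pseudo-profiles") for $\Delta u=\nabla V(u)$ in the plane. They assume that there are exactly two minimizing heteroclinics, both nondegenerate. We remove the nondegeneracy assumption, replace "exactly two" by a topological condition that allows connected families of minimizers, and construct pseudo-profiles in every dimension that depend on all the variables. For real-analytic potentials, the topological condition is just that the minimizer is not unique. In the plane, when the set of minimizers is disconnected, we also prescribe the least period and determine the asymptotic energy.

## 1. Introduction

### 1.1 Setting

Let $n\ge1$ and $N=n+1$, and write points of $\mathbb R^N$ as $(x,y)\in\mathbb R^n\times\mathbb R$. We study
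$$\Delta u=\nabla V(u),\qquad u:\mathbb R^N\to\mathbb R^k, \tag{1}$$
and put $e(u)=\frac12|\nabla u|^2+V(u)$. Throughout, $V\in C^2(\mathbb R^k)$ is nonnegative and satisfies the following assumptions.

**(V1)** The set of wells $\Sigma=V^{-1}(0)$ is finite, and $D^2V$ is positive definite on $\Sigma$.

**(V2)** $\xi\cdot\nabla V(\xi)\ge0$ for $|\xi|\ge R_0$. We take $R_0$ so large that $\Sigma\subset B_{R_0}$.

Let $m(\sigma,\sigma')$ be the infimum of $\mathcal E(v)=\int_{\mathbb R}e(v)$ over curves joining the wells $\sigma$ and $\sigma'$. These numbers satisfy the triangle inequality. Fix distinct wells $\sigma^\pm$, put $m=m(\sigma^-,\sigma^+)>0$, and assume:

**(V3)** $m<m(\sigma^-,\sigma)+m(\sigma,\sigma^+)$ for every other well $\sigma$.

Fix a smooth map $v_0(y)$ equal to $\sigma^\pm$ for $\pm y\ge1$, and let $\mathcal X=v_0+H^1(\mathbb R)$. A *heteroclinic* is a critical point of $\mathcal E$ on $\mathcal X$. We write

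- $\mathcal S$ for the set of energies of heteroclinics;
- $\mathcal Z$ for the set of minimizers of $\mathcal E$ on $\mathcal X$;
- $M=\mathcal Z/\mathbb R$ for the set of minimizers modulo translations, a nonempty compact metric space by Lemma 6.

A *pseudo-profile of period $L$* is a bounded $C^2$ solution of (1) that is $L$-periodic in each $x_i$ and satisfies
$$u-v_0\in H^1((0,L)^n\times\mathbb R),\qquad \nabla_xu\not\equiv0.$$
Its *density* is $\theta=L^{-n}\int_{(0,L)^n\times\mathbb R}e(u)$. We call it *cubic* if it is invariant under all permutations and sign changes of $x_1,\dots,x_n$.

A cubic pseudo-profile satisfies, for some $\kappa>0$,
$$\Big(L^{-n}\!\int\partial_iu\cdot\partial_ju\Big)_{i,j\le N}=\operatorname{diag}(\kappa,\dots,\kappa,\theta),\qquad 2L^{-n}\!\int V(u)=\theta-n\kappa, \tag{2}$$
with integrals over $(0,L)^n\times\mathbb R$. This follows from the symmetry and from the fact that
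$$y\mapsto\int_{(0,L)^n}\big(|u_y|^2-|\nabla_xu|^2-2V(u)\big)\,dx$$
is constant and integrable, hence zero.

By (2), a cubic pseudo-profile is not constant in any direction, so it does not come from a solution in fewer variables. Moreover, its rescalings $u(\cdot/\varepsilon)$ violate asymptotic equipartition of energy, and retain gradient energy in every direction tangent to the interface.

### 1.2 Known results

For the scalar Allen–Cahn equation there are no pseudo-profiles, by the solution of Gibbons' conjecture; see for instance [6]. For systems, Alama–Bronsard–Gui [1] and Schatzman [13] constructed planar solutions joining two minimizing heteroclinics. Periodic planar solutions are known in the following cases.

- Alessio [2] treats double-well potentials on $\mathbb R^2$ that have a reflection symmetry and a disconnected set of minimizers. She prescribes the Hamiltonian of the evolution in $x$, and the solutions are periodic at regular levels. Alessio and Montecchiari [4] treat asymmetric potentials with finitely many nondegenerate minimizers.
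- Fusco, Gronchi and Novaga [10] obtain every large period when there are exactly two minimizers, both nondegenerate and exchanged by a reflection symmetry of $V$.
- Bethuel, Liu and Oliver-Bonafoux [8] obtain every large period $L$ without symmetry, with energy per period between $mL+c$ and $mL+C$. Besides (V1) and (V3), they assume that $V\in C^3$, that $V$ satisfies coercivity and growth conditions stronger than (V2), and that $M$ has exactly two points, both nondegenerate. Their motivation is the discrepancy relation of Bethuel [7].

Here $z\in\mathcal Z$ is *nondegenerate* if the kernel of $-\partial_y^2+D^2V(z)$ is $\mathbb Rz'$. In $\mathbb R^3$, Alessio and Montecchiari [3] constructed solutions of a different type, with dihedral symmetry, under symmetry and nondegeneracy assumptions. All these results require $M$ to be disconnected.

### 1.3 New results

Our topological hypothesis is:

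**(T)** Some continuous map from $M$ to a finite polyhedron is not homotopic to a constant.

It holds whenever $M$ is disconnected. It also holds if $M$ is a non-contractible polyhedron, such as a sphere or a torus.

**Theorem 1.** *Assume (V1)–(V3) and (T), and let $n\ge1$. There are $\delta,C>0$ with the following properties.*

*(a) For almost every $\theta\in(m,m+\delta)$, and for every $\theta\in(m,m+\delta)\setminus\mathcal S$, there is a cubic pseudo-profile in $\mathbb R^{n+1}$ of density $\theta$.*

*(b) Suppose that $\mathcal S$ contains no interval $(m,m+\varepsilon)$. This is automatic if $V$ is of class $C^k$, where $k$ is the dimension of the target. Then there is $c>0$ such that, for every large $L$, there are at least $cL$ cubic pseudo-profiles of period $L$ with pairwise different densities.*

*(c) Suppose that $m$ is isolated in $\mathcal S$. This is automatic if $V$ is real-analytic, or if all minimizers are nondegenerate. Then, for every large $L$, there is a cubic pseudo-profile of period $L$ with $m<\theta\le m+C/L$.*

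**Theorem 2.** *Let $V$ be real-analytic and satisfy (V1)–(V3). If the minimizing heteroclinic is not unique up to translation, then (T) holds. Hence all conclusions of Theorem 1 hold in every dimension $N\ge2$.*

In Theorem 1, $L$ need not be the least period. The next result prescribes the least period, and requires only $V\in C^2$.

Let $n=1$ and suppose that $M$ is disconnected. Split $M$ into two disjoint nonempty compact sets, with preimages $\mathcal Z_0,\mathcal Z_1\subset\mathcal Z$. For $u\in v_0+H^1(I\times\mathbb R)$, write $u(x)=u(x,\cdot)$ and define
$$J(u;I)=\int_I\Big(\tfrac12\|u_x(x)\|_{L^2(\mathbb R)}^2+\mathcal E(u(x))-m\Big)dx,$$
$$d=\inf\{J(u;[0,T]):\ T>0,\ u(0)\in\mathcal Z_0,\ u(T)\in\mathcal Z_1\}.$$

**Theorem 3.** *Assume (V1)–(V3) and that $M$ is disconnected. Then $0<d<\infty$. For every large $L$ there is a planar pseudo-profile $u_L$, even in $x$, whose least period is exactly $L$. As $L\to\infty$,*
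$$\int_{(0,L)\times\mathbb R}e(u_L)=mL+2d+o(1),\qquad \int_{(0,L)\times\mathbb R}|\partial_xu_L|^2=2d+o(1),$$
*and $\operatorname{dist}_{H^1}(u_L(0),\mathcal Z_0)+\operatorname{dist}_{H^1}(u_L(L/2),\mathcal Z_1)\to0$.*

Each of Theorems 1 and 3 contains the main theorem of [8]. Theorem 3 shows that its nondegeneracy hypothesis can simply be deleted.

**Sharpness of Theorem 2.** Non-uniqueness cannot be dropped, as the scalar equation shows. Neither can (V3). Take $V=\frac14(1-\xi_1^2)^2+\frac14(1-\xi_2^2)^2$ and $\sigma^\pm=\pm(1,1)$. Equality holds in (V3), and minimizers are not unique because the two components can be translated separately. There is no pseudo-profile, by [6] applied to each component.

**Examples with connected $M$.** We modify the example in [8]. Write $\xi=(\xi_1,\xi')$, let $\Psi=\frac12\xi_1(3-|\xi|^2)$, and set
$$V=\tfrac12|\nabla\Psi|^2+(1-|\xi|^2)^2p(\xi)+g(\xi')^2.$$
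Here $p$ is a positive quadratic polynomial with positive definite leading part, and $g$ is a homogeneous polynomial with a zero on $S^{k-2}$. The wells are $(\pm1,0)$, and (V1)–(V3) hold. Completing the square shows that the minimizers are the curves in $\mathcal X$ with $v'=\nabla\Psi(v)$ that lie in $\{|\xi|=1,\ g(\xi')=0\}$. These are the translates of $(\tanh y,\ \omega\operatorname{sech}y)$ with $|\omega|=1$ and $g(\omega)=0$. Thus $M$ can be a circle ($k=3$, $g=0$) or a connected singular set ($k=4$, $g=\xi_2\xi_3$).

**Method.** We replace the mountain pass of [8] by a min–max over contractions of $M$, and regard its value as a function of the period. This function is locally Lipschitz and covers an interval of densities. Where its derivative is nonzero, Struwe's monotonicity trick [15] gives a solution that depends on $x$. This replaces the spectral gap used in [8]. Theorem 3 rests on a separate barrier estimate for the heat flow.

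## 2. Compactness

The letters $c,C$ denote positive constants that may change from line to line.

### 2.1 Truncation and heat flow

By (V2), $V$ is bounded below by a positive constant outside $B_{R_0}$. Choose $R>R_0$ such that any curve crossing $\{R_0\le|\xi|\le R\}$ spends energy greater than $1+\max m(\sigma,\sigma')$ there. Replace $V$ by
$$\chi(|\xi|)V(\xi)+(1-\chi(|\xi|))A|\xi|^2.$$
Here $\chi$ is smooth and nonincreasing, equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$, and $AR^2\ge\sup_{B_{R+1}}V$. This preserves (V1), (V2), the numbers $m(\sigma,\sigma')$ and the set $\mathcal Z$. The new potential satisfies
$$|D^2V|\le\Lambda,\qquad c\operatorname{dist}(\xi,\Sigma)^2\le V(\xi)\le C\operatorname{dist}(\xi,\Sigma)^2. \tag{3}$$

Let $u$ be an $x$-periodic weak solution with finite energy per period. Testing the equation with $(1-R_0/|u|)_+u$ and using (V2) gives $\nabla(|u|-R_0)_+=0$. Hence $|u|\le R_0$. Elliptic estimates then give $u\in C^2$ and $|\nabla u|\le C$, independently of the period. The same test applies to bounded solutions for the original potential, so the two potentials have the same heteroclinics and pseudo-profiles. We assume (3) from now on, except in Section 3.2.

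Rescale $x$ to the unit torus $\mathbb T^n$ and put $\lambda=L^{-2}$. On $\mathcal H=v_0+H^1(\mathbb T^n\times\mathbb R)$, the density becomes
$$F_\lambda(u)=\lambda K(u)+\int_{\mathbb T^n}\mathcal E(u(x,\cdot))\,dx\ \ge m,\qquad K(u)=\tfrac12\int|\nabla_xu|^2.$$
Its $L^2$ gradient is $\mathcal R_\lambda(u)=-\lambda\Delta_xu-u_{yy}+\nabla V(u)$.

The nonlinearity is globally Lipschitz on $L^2$. By standard semilinear theory [11, Chapter 3], the equation $u_t=-\mathcal R_\lambda(u)$ defines a continuous global semiflow $\varphi_t$ on $\mathcal H$. It satisfies $\varphi_tu\in v_0+H^2$ for $t>0$, and
$$F_\lambda(u)-F_\lambda(\varphi_Tu)=\int_0^T\|\mathcal R_\lambda(\varphi_tu)\|_{L^2}^2\,dt. \tag{4}$$
The flow fixes each point of $\mathcal Z$ and preserves cubic symmetry.

### 2.2 A lower bound for the density

The next lemma will prevent loss of energy at $y=\pm\infty$. Logarithmic improvements of the basic monotonicity formula appear in [14] and [8]. The idea of controlling the gradient energy by the potential energy is central in [7].

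**Lemma 4.** *There are $\eta>0$ and $\alpha\in(0,1)$, depending only on $V$ and $n$, such that every nonconstant solution of (1) that is $L$-periodic in $x$ and has finite density $\theta$ satisfies*
$$\theta\ge\eta\max(1,L)^{\alpha-1}.$$
*The limits of the solution at $y=\pm\infty$ are not prescribed.*

*Proof.* Choose $\rho_0>0$ such that the balls $B_{2\rho_0}(\sigma)$, $\sigma\in\Sigma$, are disjoint and $\nabla V(\xi)\cdot(\xi-\sigma)\ge c|\xi-\sigma|^2$ on them.

If $\operatorname{dist}(u,\Sigma)<\rho_0$ everywhere, then $u$ stays near a single well $\sigma$, and testing with $u-\sigma$ gives $u\equiv\sigma$. So, after a translation, $\operatorname{dist}(u(0),\Sigma)\ge\rho_0$. Put $E(r)=\int_{B_r}e(u)$. The gradient bound gives $E(1)\ge c$.

We claim that for every point $p$,
$$|\nabla u(p)|^2\le C\int_{B_1(p)}V(u).$$
If $\operatorname{dist}(u,\Sigma)\ge\rho_0$ somewhere in $B_{1/2}(p)$, the integral is at least $c$, and the gradient bound proves the claim. Otherwise $u$ stays near one well $\sigma$ on $B_{1/2}(p)$. Then $u-\sigma$ solves a linear system $\Delta h=Bh$ with $|B|\le\Lambda$. Interior estimates give $|\nabla u(p)|\le C\|u-\sigma\|_{L^2(B_{1/2}(p))}$, and (3) proves the claim.

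Integrating the claim gives $E(s-1)\le C\int_{B_s}V(u)$ for $s\ge1$.

The tensor $e(u)\delta_{ij}-\partial_iu\cdot\partial_ju$ is divergence-free and has trace $(N-2)e(u)+2V(u)$; see [5]. Testing it with the position vector on $B_s$ gives
$$sE'(s)\ge(N-2)E(s)+2\int_{B_s}V(u).$$
Thus $I(s)=s^{2-N}E(s)$ is nondecreasing, and $I'(s)\ge cs^{1-N}E(s-1)$ for $s\ge1$. For $r\ge1$, integration over $[2r,3r]$ yields $I(3r)\ge(1+c)I(r)$. Hence there is $\alpha\in(0,1)$ such that
$$E(r)\ge cr^{n-1+\alpha}\qquad(r\ge1).$$
For $r=\max(1,L)$, periodicity gives $E(r)\le(2r+L)^n\theta\le(3r)^n\theta$. The lemma follows. ∎

### 2.3 A Palais–Smale condition

By (V3) and the triangle inequality, there is $\delta_0>0$ with the following property. Every chain of wells $\sigma^-=\sigma_0,\dots,\sigma_p=\sigma^+$, with $p\ge2$ and $\sigma_{l-1}\ne\sigma_l$ for all $l$, satisfies
$$\sum_l m(\sigma_{l-1},\sigma_l)\ge m+\delta_0.$$
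Indeed, such a chain either visits a third well or has total at least $3m$. Put
$$\omega(L)=\min\{\delta_0,\ \eta\max(1,L)^{\alpha-1}\}.$$

**Lemma 5.** *Fix $\lambda=L^{-2}$. Suppose that $u_j\in\mathcal H$ satisfy*
$$F_\lambda(u_j)\to\theta<m+\omega(L),\qquad F_\lambda(u_j)-F_\lambda(\varphi_1u_j)\to0.$$
*Then, after translations in $y$, a subsequence converges in $\mathcal H$ to a solution of $\mathcal R_\lambda(U)=0$.*

*Proof.* Constants in this proof may depend on $\lambda$.

*Step 1: reduction.* By (4), there are $t_j\in(0,1)$ such that $w_j=\varphi_{t_j}u_j$ satisfies
$$\|\mathcal R_\lambda(w_j)\|_{L^2}\to0,\qquad \|w_j-u_j\|_{L^2}\to0,\qquad F_\lambda(w_j)\to\theta.$$
It suffices to prove the conclusion for $w_j$. Indeed, suppose $w_j\to U$ in $\mathcal H$. Then $u_j-U\to0$ in $L^2$, so $\int V(u_j)\to\int V(U)$ by (3). Since $F_\lambda(u_j)\to F_\lambda(U)$, the weak convergence of the gradients is strong.

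*Step 2: regions of small energy.* For $i\in\mathbb Z$, let $Q_i=\mathbb T^n\times(i,i+2)$, and let $f_i(w)$ be the contribution of $Q_i$ to $F_\lambda(w)$. By Poincaré's inequality and (3), a well $\sigma$ closest to the mean of $w$ on $Q_i$ satisfies
$$\|w-\sigma\|_{H^1(Q_i)}^2\le Cf_i(w). \tag{5}$$
Call $i$ *good* if $f_i(w)\le\varepsilon_0$, and *bad* otherwise. For small $\varepsilon_0$, consecutive good indices have the same well, because their slabs overlap.

Suppose that all integers between $a$ and $b$, endpoints included, are good, where $-\infty\le a<b\le\infty$. Let $\sigma$ be their common well, $h=w-\sigma$, and $\Omega=\mathbb T^n\times(a,b+2)$. By (5), $h\in H^1(\Omega)$. We claim that, for $\varepsilon_0$ small,
$$\|h\|_{H^1(\Omega)}^2\le C\big(f_a(w)+f_b(w)+\|\mathcal R_\lambda(w)\|_{L^2}^2\big), \tag{6}$$
where $f_{\pm\infty}=0$.

Put $q=2+2/N$. By (V1) and (3), $\nabla V(\sigma+h)\cdot h\ge c|h|^2-C|h|^q$. Multiply $\mathcal R_\lambda(w)$ by $\zeta(y)h$, where the cutoff $\zeta$ equals $1$ on $(a+1,b+1)$ and vanishes at the finite ends of $(a,b+2)$. Using (5) on the end slabs, we get
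$$c\|h\|_{H^1(\Omega)}^2\le C(f_a+f_b)+\|\mathcal R_\lambda(w)\|_{L^2}\|h\|_{L^2(\Omega)}+C\int_\Omega|h|^q.$$
By Sobolev's inequality on each $Q_i$ and (5), the last term is at most $C\varepsilon_0^{(q-2)/2}\|h\|_{H^1(\Omega)}^2$. It can be absorbed, which proves (6).

*Step 3: no splitting.* The number of bad indices of $w_j$ is bounded. It is nonzero because $\sigma^-\ne\sigma^+$. Along a subsequence, the bad indices form $p\ge1$ clusters of bounded diameter whose mutual distances tend to infinity. We may assume that the wells $\sigma_0=\sigma^-,\sigma_1,\dots,\sigma_p=\sigma^+$ of the regions before, between and after the clusters do not depend on $j$.

Translate a bad index of the $l$-th cluster to $0$. The translated maps are bounded in $H^2_{\rm loc}$, so a subsequence converges in $H^1_{\rm loc}$ to a solution $U^l$. It has finite energy and $f_0(U^l)\ge\varepsilon_0$, so it is nonconstant. By (5) and Fatou's lemma, $U^l-\sigma_{l-1}$ is square integrable near $y=-\infty$, and $U^l-\sigma_l$ is square integrable near $y=+\infty$. Therefore
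$$F_\lambda(U^l)\ge m(\sigma_{l-1},\sigma_l),\qquad \sum_lF_\lambda(U^l)\le\theta.$$

Suppose $p\ge2$. If consecutive wells are always distinct, then $\theta\ge m+\delta_0$. If $\sigma_{l-1}=\sigma_l$ for some $l$, apply Lemma 4 to $U^l$ and the triangle inequality to the other terms. This gives $\theta\ge m+\eta\max(1,L)^{\alpha-1}$. Both cases contradict the hypothesis, so $p=1$.

*Step 4: tails.* After translation, $w_j\to U:=U^1$ in $H^1_{\rm loc}$, and all bad indices lie in a fixed bounded set. For large $a$, (6) gives
$$\limsup_j\|w_j-\sigma^+\|_{H^1(\{y>a\})}^2\le Cf_a(U).$$
The right side tends to $0$ as $a\to\infty$. The same argument applies at $-\infty$, so $w_j\to U$ in $\mathcal H$. ∎

## 3. The one-dimensional problem

### 3.1 The set of minimizers

Give $\mathcal X/\mathbb R$ the distance $\inf_a\|v-w(\cdot-a)\|_{H^1}$. This is a metric, since $\|v-w(\cdot-a)\|_{L^2}\to\infty$ as $|a|\to\infty$. For $0<\varepsilon<m$, put
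$$Z_\varepsilon=\Big\{z\in\mathcal Z:\int_{-\infty}^0e(z)=\varepsilon\Big\},\qquad Z=Z_{m/2}.$$
Part (i) of the next lemma is well known; see [13, 8].

**Lemma 6.**

*(i) If $v_j\in\mathcal X$ and $\mathcal E(v_j)\to m$, then, after translations, a subsequence converges in $\mathcal X$ to an element of $\mathcal Z$.*

*(ii) $Z_\varepsilon$ is compact, and the projection $Z_\varepsilon\to M$ is a homeomorphism.*

*(iii) Under (T), there is $\delta_1>0$ such that the inclusion of $Z$ in $\{v\in\mathcal X:\mathcal E(v)<m+\delta_1\}$ is not homotopic to a constant.*

*Proof.* (i) Apply Lemma 5 with $L=1$ to $u_j(x,y)=v_j(y)$.

(ii) By uniqueness for the ODE, $e(z)>0$ everywhere for $z\in\mathcal Z$. So each translation orbit meets $Z_\varepsilon$ exactly once. If $z_j\in Z_\varepsilon$, then (i) gives $z_j(\cdot+a_j)\to z$ along a subsequence. Since $\int_{-\infty}^{-a_j}e(z)\to\varepsilon$, the $a_j$ are bounded. Hence $Z_\varepsilon$ is compact, and the continuous bijection $Z_\varepsilon\to M$ is a homeomorphism.

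(iii) Let $f:M\to P$ be the map in (T), with $P$ embedded in a Euclidean space. By Tietze's theorem, $f$ extends to a continuous map from $\mathcal X/\mathbb R$ to that space. By (i), for small $\delta_1$ the extension sends $\{\mathcal E<m+\delta_1\}$ into a neighborhood of $P$ that retracts onto $P$. A contraction of $Z$ in this sublevel set would therefore make $f$ null-homotopic. ∎

### 3.2 Critical values and analytic potentials

**Proposition 7.**

*(i) If $V\in C^{\max(2,k)}$, then $\mathcal S$ has measure zero.*

*(ii) If $V$ is real-analytic, or if all minimizers are nondegenerate, then $m$ is isolated in $\mathcal S$.*

*(iii) If $V$ is real-analytic and $M$ has more than one point, then (T) holds.*

*Proof.* We use the original, untruncated potential. Let it be of class $C^r$ with $r\ge2$, or analytic. In this proof, "regular" means $C^{r-1}$ or analytic, respectively.

The map
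$$h\mapsto\big(-h''+\nabla V(\sigma^++h),\ h(0)\big)$$
from $H^2(0,\infty)$ to $L^2(0,\infty)\times\mathbb R^k$ is regular near $0$. Its derivative at $0$ is invertible by (V1). The inverse function theorem gives a ball $B^+$ about $\sigma^+$ and a regular family $w_q^+\in\sigma^++H^2(0,\infty)$, $q\in B^+$, of solutions of the ODE with $w_q^+(0)=q$. The family contains every solution sufficiently close to $\sigma^+$ in $H^1(0,\infty)$, since the equation makes such a solution close in $H^2$. Define $B^-$ and $w_q^-$ on $(-\infty,0)$ in the same way.

For a positive integer $T$, let $U_T$ be the open set of $q\in B^-$ such that $w_q^-$ extends as a solution up to time $T$, with $q':=w_q^-(T)\in B^+$. For $q\in U_T$, define
$$v_{T,q}(y)=\begin{cases}w_q^-(y),&y\le T,\\ w_{q'}^+(y-T),&y\ge T.\end{cases}$$
The map $q\mapsto v_{T,q}\in\mathcal X$ is regular. So are the functions
$$G_T(q)=\mathcal E(v_{T,q}),\qquad G^-(q)=\int_{-\infty}^0e(w_q^-).$$
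If $v_{T,q}$ is a heteroclinic, the chain rule gives $\nabla G_T(q)=0$. Conversely, a heteroclinic $w$ equals $v_{T,w(0)}$ whenever it is sufficiently $H^1$-close to $\sigma^-$ on $(-\infty,0)$ and to $\sigma^+$ on $(T,\infty)$.

(i) Every heteroclinic has a translate of the form $v_{T,q}$ with $|q-\sigma^-|$ a positive rational number. Its energy is then a critical value of the restriction of $G_T$ to an open subset of a sphere of rational radius. There are countably many such restrictions. Each is a $C^{r-1}$ function of $k-1$ variables, with $r-1\ge\max(1,k-1)$. The Morse–Sard theorem gives (i).

(ii) Let $w_j$ be heteroclinics with $\mathcal E(w_j)\to m$. By Lemma 6, we may assume that $w_j\to z\in\mathcal Z$. We show that $\mathcal E(w_j)=m$ for large $j$.

Suppose that $V$ is analytic. After a common translation, there is $T$ such that $z=v_{T,q}$ and $w_j=v_{T,q_j}$ for large $j$, with $q_j\to q$. Łojasiewicz's inequality [12] states that $|G_T-G_T(q)|^s\le C|\nabla G_T|$ near $q$, for some $s\in(0,1)$. It gives $G_T(q_j)=m$.

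Suppose instead that $z$ is nondegenerate; this case is essentially in [8]. After small translations, $h_j=w_j-z$ is $L^2$-orthogonal to $z'$. Put $\mathcal A=-\partial_y^2+D^2V(z)$. Subtracting the equations gives $\|\mathcal Ah_j\|_{L^2}\le o(1)\|h_j\|_{L^2}$. By (V1), $0$ is not in the essential spectrum of $\mathcal A$, so $\|\mathcal Ah_j\|_{L^2}\ge c\|h_j\|_{L^2}$. Hence $h_j=0$ for large $j$.

(iii) For small $\varepsilon$, each $z\in Z_\varepsilon$ stays near $\sigma^-$ on $(-\infty,0)$ and satisfies $\|z-\sigma^-\|^2_{H^1(-\infty,0)}\le C\varepsilon$. Since $Z_\varepsilon$ is compact, there is a single $T$ such that $z=v_{T,z(0)}$ for all $z\in Z_\varepsilon$. Consequently $z\mapsto z(0)$ is a homeomorphism from $Z_\varepsilon$ onto
$$Y=\{q\in U_T:\ G^-(q)=\varepsilon,\ G_T(q)=m\}.$$
Thus $M$ is homeomorphic to a compact real-analytic subset of an open set in $\mathbb R^k$.

We use two classical facts about such a set $Y$. It is homeomorphic to a finite polyhedron [12]. It also carries a fundamental class modulo $2$, so that $H_{\dim Y}(Y;\mathbb Z/2)\ne0$ (Borel–Haefliger [9]).

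If $\dim Y\ge1$, it follows that $Y$ is not contractible. If $\dim Y=0$, then $Y$ is a finite set with at least two points, and again is not contractible. In both cases, a homeomorphism from $M$ onto a finite polyhedron verifies (T). ∎

Proposition 7 proves that (T) holds in the setting of Theorem 2. It also proves the statements labelled "automatic" in Theorem 1.

## 4. Proof of Theorems 1 and 2

Let $\mathcal H_{\rm cub}$ be the closed affine subspace of maps in $\mathcal H$ with cubic symmetry. Fix $z_0\in Z$, and define
$$\Gamma=\{\gamma\in C(Z\times[0,1],\mathcal H_{\rm cub}):\ \gamma(z,0)=z,\ \gamma(z,1)=z_0\},$$
$$\Theta(\lambda)=\inf_{\gamma\in\Gamma}\ \max_{Z\times[0,1]}F_\lambda\circ\gamma .$$

**Step 1: dependence on $\lambda$.** For $0<\mu<\lambda$, the inequality $\mathcal E\ge m$ gives
$$0\le F_\mu-m\le F_\lambda-m\le\frac\lambda\mu(F_\mu-m). \tag{7}$$
The same inequalities hold for $\Theta$. So $\Theta$ is nondecreasing and locally Lipschitz on $(0,\infty)$.

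**Step 2: upper bound.** We sweep a front across the torus, as in [8]. For $x\in[-\frac12,\frac12]^n$ and $s\in[0,1]$, put
$$\chi_s(x)=\min\Big\{1,\ L\big(s(\tfrac12+\tfrac1L)-|x|_\infty\big)_+\Big\},\qquad \gamma(z,s)=z+\chi_s\,(z_0-z).$$
Then $\gamma\in\Gamma$. The set $\{0<\chi_s<1\}$ has measure at most $2n/L$. On this set, $\lambda|\nabla\chi_s|^2\le1$, and both $\|z_0-z\|_{L^2}$ and the slice energies are bounded, by compactness of $Z$. Off this set, the slices are minimizers and $\nabla\chi_s=0$ almost everywhere. Therefore
$$\Theta(L^{-2})\le m+C_1/L\qquad\text{for all }L>0. \tag{8}$$

**Step 3: lower bound.** For $u\in\mathcal H$, let $\bar u=\int_{\mathbb T^n}u\,dx\in\mathcal X$. Jensen's inequality, the bound $D^2V\ge-\Lambda$, and Poincaré's inequality give
$$\mathcal E(\bar u)\le\int_{\mathbb T^n}\mathcal E(u(x,\cdot))\,dx+\frac\Lambda2\|u-\bar u\|_{L^2}^2\le F_{\lambda_0}(u),\qquad\lambda_0=\frac{\Lambda}{4\pi^2}.$$
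Averaging any $\gamma\in\Gamma$ gives a contraction of $Z$ in $\mathcal X$. By Lemma 6(iii),
$$\Theta(\lambda_0)\ge m+\delta_1.$$
Together with (7), this shows that $\Theta(\lambda)>m$ for every $\lambda$. Together with (8), it shows that $\Theta$ takes every value in $(m,m+\delta_1)$.

**Step 4: the compactness range.** Choose $0<\delta<\min(\delta_0,\delta_1,\eta)$ such that $\delta^\alpha C_1^{1-\alpha}<\eta$. If $\Theta(\lambda)<m+\delta$ and $\lambda=L^{-2}$, then (8) gives
$$\Theta(\lambda)-m\le\min(\delta,C_1/L)\le\min\big(\delta,\ \delta^\alpha(C_1/L)^{1-\alpha}\big)<\omega(L).$$
So Lemma 5 applies at the level $\Theta(\lambda)$.

**Step 5: solutions.** We claim that whenever $\Theta(\lambda)<m+\delta$, there is $U_\lambda\in\mathcal H_{\rm cub}$ with
$$\mathcal R_\lambda(U_\lambda)=0,\qquad F_\lambda(U_\lambda)=\Theta(\lambda),\qquad K(U_\lambda)\ge\liminf_{\mu\uparrow\lambda}\frac{\Theta(\lambda)-\Theta(\mu)}{\lambda-\mu}. \tag{9}$$

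Take $\mu_j\uparrow\lambda$ and $\gamma_j\in\Gamma$ such that
$$\max F_{\mu_j}\circ\gamma_j\le\Theta(\mu_j)+(\lambda-\mu_j)^2.$$
By (7), $\max F_\lambda\circ\gamma_j\to\Theta(\lambda)$. Let $\varphi_t$ be the flow of $F_\lambda$. Since $\varphi_1\circ\gamma_j\in\Gamma$, some $u_j$ in the image of $\gamma_j$ satisfies
$$\Theta(\lambda)\le F_\lambda(\varphi_1u_j)\le F_\lambda(u_j)\le\Theta(\lambda)+o(1).$$
By Lemma 5, a subsequence of translates of $u_j$ converges strongly to a solution $U_\lambda\in\mathcal H_{\rm cub}$ at level $\Theta(\lambda)$. Moreover,
$$K(u_j)=\frac{F_\lambda(u_j)-F_{\mu_j}(u_j)}{\lambda-\mu_j}\ge\frac{\Theta(\lambda)-\Theta(\mu_j)}{\lambda-\mu_j}-(\lambda-\mu_j).$$
Passing to the limit proves (9).

It follows that $U_\lambda(x/L,y)$ is a cubic pseudo-profile of period $L=\lambda^{-1/2}$ and density $\Theta(\lambda)$ in each of two cases: when $\Theta(\lambda)\notin\mathcal S$, and when $\Theta'(\lambda)$ exists and is positive.

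**Proof of (a).** Every $\theta\in(m,m+\delta)$ equals $\Theta(\lambda)$ for some $\lambda$. This settles the case $\theta\notin\mathcal S$.

Since $\Theta$ is locally Lipschitz, it maps the set where $\Theta'$ is zero or undefined to a null set. For almost every $\theta$, we therefore have $\Theta'(\lambda)>0$ at a corresponding $\lambda$. This proves (a).

**Proof of (b).** Lemma 5, applied with $L=1$ to heteroclinics, shows that $\mathcal S\cap(m,m+\delta)$ is relatively closed. By hypothesis, $(m,m+\delta)\setminus\mathcal S$ is nonempty, so it contains an interval $[a,b]$ with $a<b$.

Put $g(t)=\Theta(t^2)$, and choose $0<t_1<t_2$ with $g(t_1)=a$ and $g(t_2)=b$. Then $g$ maps $[t_1,t_2]$ onto $[a,b]$, with some Lipschitz constant $C_2$.

For every integer $j$ with $j/L\in[t_1,t_2]$, Step 5 gives a cubic pseudo-profile of period $L/j$ and density $g(j/L)$. It also has period $L$. If $L\ge(t_2-t_1)^{-1}$, every point of $[a,b]$ lies within $C_2/L$ of one of these densities. So at least $(b-a)L/(2C_2)$ of them are distinct.

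**Proof of (c).** By Steps 2 and 3, $m<\Theta(L^{-2})\le m+C_1/L$. For large $L$, this level is below $m+\delta$ and does not belong to $\mathcal S$, so Step 5 applies.

This proves Theorem 1. Theorem 2 follows from it and Proposition 7. ∎

## 5. Proof of Theorem 3

Here $n=1$, and we use the unscaled variable $x$. Put
$$\ell=L/2,\qquad\Omega=(0,\ell)\times\mathbb R,\qquad W=\mathcal E-m.$$
We identify even $L$-periodic maps with their restrictions to $\Omega$, and write $J(u)=J(u;[0,\ell])=\ell(F_\lambda(u)-m)$. The flow is $u_t=\Delta u-\nabla V(u)$, and $\frac{d}{dt}J=-\|u_t\|^2_{L^2(\Omega)}$. All terms $o(1)$ refer to $\ell\to\infty$ and are uniform over the maps considered.

### Step 1: two elementary bounds

The sets $Z\cap\mathcal Z_i$ are compact, and $\|z-\tilde z(\cdot-a)\|_{L^2}\to\infty$ as $|a|\to\infty$, uniformly for $z,\tilde z\in Z$. Hence
$$4\rho:=\operatorname{dist}_{L^2}(\mathcal Z_0,\mathcal Z_1)>0.$$
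Let $\mathcal N_i$ be the closed $\rho$-neighborhood of $\mathcal Z_i$ in $v_0+L^2(\mathbb R)$, and let $D(v)=\operatorname{dist}_{L^2}(v,\mathcal Z)$. By Lemma 6(i),
$$w_*:=\inf\{W(v):v\in\mathcal X,\ D(v)\ge\rho/4\}>0.$$
Recall that $x\mapsto u(x)$ is continuous in $L^2$.

**(F1)** If $D(u(x))$ takes both a value $\le\rho/4$ and a value $\ge\rho/2$ on an interval $I$, then $J(u;I)\ge\frac\rho4\sqrt{2w_*}$.

Indeed, there is a subinterval on which $D\ge\rho/4$ and $D$ changes by $\rho/4$. On it, the integrand of $J$ is at least $\sqrt{2w_*}\,\|u_x\|_{L^2}$.

**(F2)** If $u(a)$ and $u(b)$ are within $H^1$-distance $\varepsilon$ of $\mathcal Z_0$ and $\mathcal Z_1$, in either order, then $J(u;[a,b])\ge d-C\varepsilon^2$.

To see this, join both ends linearly to $\mathcal Z$ over intervals of length one, and use $W(z+h)\le C\|h\|_{H^1}^2$ for $z\in\mathcal Z$.

By (F1), $d>0$. Linear interpolation between two minimizers shows that $d<\infty$.

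### Step 2: a separating set

Define
$$\phi(v)=\min\{1,\ \rho^{-1}\operatorname{dist}_{L^2}(v,\mathcal N_0)\},\qquad\Phi(u)=\frac1\ell\int_0^\ell\phi(u(x))\,dx.$$
Then $\Phi$ is continuous, and $\phi=i$ on $\mathcal N_i$.

**Claim A.** *Let $\ell$ be large, $\Phi(u)=\frac12$ and $J(u)\le d+1/\ell$. Then $J(u)\ge d-o(1)$. Moreover, one of $u(0),u(\ell)$ is within $L^2$-distance $\rho/2$ of $\mathcal Z_0$, and the other is within $\rho/2$ of $\mathcal Z_1$.*

Outside a set of measure at most $(d+1)\sqrt\ell<\ell/2$, we have $W(u(x))\le\ell^{-1/2}$. By Lemma 6(i), these slices are $o(1)$-close to $\mathcal Z$ in $H^1$. Since $\Phi(u)=\frac12$, some are close to $\mathcal Z_0$ and some are close to $\mathcal Z_1$. Choose one of each kind, at points $a<b$.

By (F2), $J(u;[a,b])\ge d-o(1)$. Hence $J(u;[0,a])+J(u;[b,\ell])=o(1)$. By (F1), $D(u(x))<\rho/2$ on both outer intervals. The claim follows by continuity in $x$.

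### Step 3: a barrier for the flow

**Claim B.** *There is $\beta>0$, independent of large $\ell$, with the following property. Let $u(t)$, $0\le t\le T$, be an even trajectory of the flow with $J\le d+1$, and let $x_*\in\{0,\ell\}$. If $D(u(t;x_*))$ takes both a value $\le\rho/2$ and a value $\ge\rho$, then $J$ decreases by at least $\beta$ along the trajectory.*

Put $C_0=\sqrt{2(d+1)}$, so that $\|u_x\|_{L^2(\Omega)}\le C_0$. Fix $t>0$. Since $u(t)\in v_0+H^2$, the Hamiltonian
$$H(x)=W(u(t;x))-\tfrac12\|u_x(t;x)\|^2_{L^2(\mathbb R)}$$
is absolutely continuous, with $H'=-\langle u_t,u_x\rangle_{L^2(\mathbb R)}$. Its mean over $[0,\ell]$ is at most $(d+1)/\ell$. Evenness and periodicity give $u_x(t;x_*)=0$. Therefore
$$W(u(t;x_*))\le\frac{d+1}\ell+C_0\|u_t\|_{L^2(\Omega)}. \tag{10}$$
For large $\ell$, it follows that
$$\|u_t\|_{L^2(\Omega)}\ge\beta_1:=\frac{w_*}{2C_0}\qquad\text{whenever }D(u(t;x_*))\ge\rho/2.$$

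By hypothesis, there is an interval $[t_1,t_2]$ on which $D(u(t;x_*))\ge\rho/2$, and whose endpoint values differ by $\rho/2$. For $f=u(t_2)-u(t_1)$ and $\ell\ge1$, the trace inequality gives
$$\frac{\rho^2}4\le\|f(x_*)\|_{L^2(\mathbb R)}^2\le\|f\|_{L^2(\Omega)}^2+2\|f\|_{L^2(\Omega)}\|f_x\|_{L^2(\Omega)}.$$
Since $\|f_x\|_{L^2(\Omega)}\le2C_0$, we get $\|f\|_{L^2(\Omega)}\ge\beta_2>0$, with $\beta_2$ independent of $\ell$. The decrease of $J$ is then at least
$$\int_{t_1}^{t_2}\|u_t\|_{L^2(\Omega)}^2\,dt\ge\beta_1\int_{t_1}^{t_2}\|u_t\|_{L^2(\Omega)}\,dt\ge\beta_1\beta_2=:\beta.$$

### Step 4: existence

Choose a competitor $p$ on $[0,T]$ in the definition of $d$, with $J(p;[0,T])\le d+1/\ell$. Extend it to all $x\in\mathbb R$ by its end values. The maps
$$\gamma(s)=p(\cdot+s,\cdot)|_\Omega,\qquad -\ell\le s\le T,$$
form a continuous path from $\mathcal Z_0$ to $\mathcal Z_1$ along which $J\le d+1/\ell$.

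The flow fixes the endpoints of this path. So, for each integer $j\ge1$, there is $s_j$ with $\Phi(\varphi_j\gamma(s_j))=\frac12$. Put $u^j(t)=\varphi_t\gamma(s_j)$. By Claim A and the monotonicity of $J$,
$$d-o(1)\le J(u^j(t))\le d+1/\ell\qquad(0\le t\le j).$$

Fix $\ell$ so large that these bounds differ by less than $\beta$. At time $j$, Claim A places the two boundary slices within $\rho/2$ of different sets $\mathcal Z_i$. By Claim B and continuity, they lie in different sets $\mathcal N_i$ for all $t\in[0,j]$.

There is an integer $t_j\in[0,j-1]$ such that
$$J(u^j(t_j))-J(u^j(t_j+1))\le\beta/j.$$
For large $L$, we also have $F_\lambda(u^j(t_j))-m\le2(d+1)/L<\omega(L)$. Let $j\to\infty$ with $L$ fixed, and apply Lemma 5 to a subsequence of $u^j(t_j)$.

We obtain an even solution $u_L$ with $J(u_L)=d+o(1)$. The sets $\mathcal N_i$ are closed and translation invariant. After shifting $x$ by $\ell$ if necessary, we thus have $u_L(0)\in\mathcal N_0$ and $u_L(\ell)\in\mathcal N_1$. In particular, $u_L$ is a pseudo-profile. Its energy per period is
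$$mL+2J(u_L)=mL+2d+o(1).$$

Apply (10) to the stationary solution $u_L$. It gives $W\le(d+1)/\ell$ on both boundary slices. By Lemma 6(i), these slices approach $\mathcal Z_0$ and $\mathcal Z_1$, respectively, in $H^1$.

### Step 5: least period and tangential energy

The least period of $u_L$ is $L/\nu$ for some integer $\nu\ge1$. Since $u_L(0)\ne u_L(\ell)$, the integer $\nu$ is odd. Then $\ell-\ell/\nu$ is a multiple of $L/\nu$, so $u_L(\ell/\nu)=u_L(\ell)$. Evenness, periodicity and (F2) give
$$d+o(1)=J(u_L)=\nu\,J(u_L;[0,\ell/\nu])\ge\nu\,(d-o(1)).$$
Hence $\nu=1$ for large $L$.

Finally, write $J(u_L)=J_1+J_2$, where $J_1=\frac12\int_\Omega|\partial_xu_L|^2$. Stretching $x$ by a factor $\tau>0$ does not change the boundary slices. So (F2) gives
$$J_1/\tau+\tau J_2\ge d-o(1),$$
uniformly in $\tau$. Minimizing over $\tau$ yields $2\sqrt{J_1J_2}\ge d-o(1)$. Since $J_1+J_2=d+o(1)$, it follows that $J_1=d/2+o(1)$. Therefore
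$$\int_{(0,L)\times\mathbb R}|\partial_xu_L|^2=4J_1=2d+o(1).$$
This completes the proof of Theorem 3. ∎

## References

1. S. Alama, L. Bronsard, C. Gui, *Stationary layered solutions in $\mathbb R^2$ for an Allen–Cahn system with multiple well potential*, Calc. Var. Partial Differential Equations 5 (1997).
2. F. Alessio, *Stationary layered solutions for a system of Allen–Cahn type equations*, Indiana Univ. Math. J. 62 (2013); arXiv:1211.5751.
3. F. Alessio, P. Montecchiari, *Multiplicity of layered solutions for Allen–Cahn systems with symmetric double well potential*, J. Differential Equations 257 (2014); arXiv:1309.3104.
4. F. Alessio, P. Montecchiari, *Brake orbit solutions for semilinear elliptic systems with asymmetric double well potential*, J. Fixed Point Theory Appl. 19 (2017).
5. N. D. Alikakos, *Some basic facts on the system $\Delta u-W_u(u)=0$*, Proc. Amer. Math. Soc. 139 (2011).
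6. H. Berestycki, F. Hamel, R. Monneau, *One-dimensional symmetry of bounded entire solutions of some elliptic equations*, Duke Math. J. 103 (2000).
7. F. Bethuel, *Asymptotics for two-dimensional vectorial Allen–Cahn systems*, Acta Math.; hal-03880999.
8. F. Bethuel, D. Liu, R. Oliver-Bonafoux, *Pseudo-profiles for vectorial Allen–Cahn systems*, arXiv:2611.17611.
9. A. Borel, A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961).
10. G. Fusco, G. F. Gronchi, M. Novaga, *Existence of periodic orbits near heteroclinic connections*, Minimax Theory Appl. 4 (2019), 113–149.
11. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
12. S. Łojasiewicz, *Triangulation of semi-analytic sets*, Ann. Scuola Norm. Sup. Pisa 18 (1964); and *Ensembles semi-analytiques*, IHÉS notes, 1965.
13. M. Schatzman, *Asymmetric heteroclinic double layers*, ESAIM Control Optim. Calc. Var. 8 (2002).
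14. C. Sourdis, *On the growth of the energy of entire solutions to the vector Allen–Cahn equation*, arXiv:1404.3904.
15. M. Struwe, *The existence of surfaces of constant mean curvature with free boundaries*, Acta Math. 160 (1988).
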